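\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\tc}{\tilde c}
\newcommand{\wh}{\tilde h}
\newcommand{\ot}{\otimes}
\newcommand{\SL}{{\rm SL}_2(\Z)}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\gen}{gen}

\newtheorem{dfn}{Definition}[section]
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}

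\title{\Large Generation of the Fusion Rules of a Rational VOA\\
by modules of small conformal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the module category of every strongly rational vertex operator algebra is generated under fusion by the irreducible modules of conformal weight at most $\max\{(c+2)/12,\ c/8\}$.
Here $c$ is the effective central charge and weights are measured from the smallest one.
Among VOAs with positive weights, the bound is attained exactly by the level one affine VOAs of types $A_1$, $A_2$, $G_2$ and $\so_n$ $(n\ge8)$.
We also prove that the modules of weight at most $(c+4)/16$ already generate, unless they miss either the Ramond sector of a fermion or a single tensor factor from Deligne's exceptional series.
\end{abstract}

\section*{Introduction}

Fusion rules are one of the main sources of symmetries of a vertex operator algebra (VOA).
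Miyamoto \cite{Mi} obtained involutions of the moonshine module $V^\natural$ \cite{FLM} from the fusion rules of $L(1/2,0)$.
Matsuo \cite{Mat} and Shimakura \cite{Sh} obtained $4A$ elements of the Monster from those of the rank one orbifolds $V_L^+$.
In each case the symmetry is a grading of the fusion rules, and it is determined by its values on modules of very small conformal weight.

These arguments begin with a complete table of modules and fusion rules.
The uniqueness of $V^\natural$ \cite{Un} and the classification at central charge one \cite{GR} have recently been announced, but for a general rational VOA no such table is available.
Even at central charge one, both the number of irreducible modules and their conformal weights are unbounded.
This leads to the following question: up to which weight must one go in order to obtain all modules by fusion?

Modular invariance is known to force the existence of \emph{one} light module.
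This is the subject of the Wronskian method \cite{MMS,Mas} and of the modular bootstrap \cite{He,CLWY}.
For $1\le c\le4$, the numerical bound of \cite{CLWY} on the dimension of the lightest primary field is $c/6+1/3$, which corresponds to weight $(c+2)/12$ in a diagonal theory.
Bounds on the lightest field that is odd under an anomalous involution are studied in \cite{LS}.
The theorem of Elkies \cite{El} on shadows of unimodular lattices, and its version for self-dual vertex operator superalgebras due to H\"ohn \cite{Ho}, give the bound $c/8$ for a Ramond sector.
We know of no earlier bound for a generating set that depends only on the central charge.

In this paper we give the optimal bound of this kind.
Suppose for simplicity that all irreducible modules other than $V$ have positive weight.
Then the modules of weight at most
\[
\max\Big\{\frac{c+2}{12},\ \frac c8\Big\}
\]
generate the module category, and we determine all $V$ for which the bound is attained (Theorem \ref{T1}).
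We also describe all possible failures of generation at the weight $(c+4)/16$, which is about half as large for large $c$ (Theorem \ref{T2}).
There are eight possibilities: one comes from a fermion, and the others from the Lie algebras $A_1,A_2,G_2,D_4,F_4,E_6,E_7$ of Deligne's series \cite{De}.
Both bounds hold without unitarity or positivity if the effective central charge is used.

The proofs are organized by M\"uger's theory of centralizers \cite{Mu}.
If the subcategory generated by the light modules contains a transparent boson, we apply the maximum principle on two adjacent Farey triangles.
If it contains a transparent fermion, we adapt the comparison with free fermions made in \cite{El,Ho}.
In the absence of transparent bosons the modular data factorize, and we take Wronskians in the manner of \cite{MMS}, but in only one of the two factors.
This is why the number of modules does not enter the bounds.

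\medskip

All vector spaces are complex.
We write $\HH$ for the upper half plane, $e(t)=e^{2\pi it}$ and $q=e(\tau)$.
The simple affine VOA of a Lie algebra $\g$ at level $k$ is denoted by $L_\g(k)$.

\section{Preliminaries}
This section fixes the notation and states the results that we quote.

\subsection{Strongly rational VOAs and their characters}

Let $V$ be a \emph{strongly rational} VOA of central charge $c$.
This means that $V$ is simple, self-contragredient, rational, $C_2$-cofinite and of CFT type.
Its module category $\cC=\Rep V$ is a modular tensor category \cite{Hu}.
We write $\one$ for the unit object $V$, $\ot$ for the fusion product, $N_{xy}^z$ for the fusion rules, and $\Irr\cC$ for the set of classes of irreducible modules.
Each $x\in\Irr\cC$ has a dual $x^*$, a rational conformal weight $h_x$, the twist $\theta_x=e(h_x)$, and a categorical dimension $d_x$, which is real and nonzero.
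Set
\[
h_{\min}=\min_x h_x,\qquad \wh_x=h_x-h_{\min},\qquad \tc=c-24h_{\min}.
\]
The character of $x$ has the form
\begin{equation}\label{char}
\chi_x(\tau)={\rm tr}_x\,q^{L_0-c/24}=m_x\,q^{\wh_x-\tc/24}+\cdots,\qquad m_x>0.
\end{equation}
We call $V$ \emph{positive} if $h_x>0$ for all $x\ne\one$.
In that case $\wh_x=h_x$ and $\tc=c$.

Let $H$ be the Hilbert space with orthonormal basis $\{e_x\mid x\in\Irr\cC\}$, and set $\chi=\sum_x\chi_xe_x$.
Let $(s_{xy})$ be the unnormalized $S$-matrix of $\cC$, so that $s_{xy}=s_{yx}$ and $s_{\one x}=d_x$.
Define operators on $H$ by
\[
N_ye_x=\sum_zN_{yx}^ze_z,\qquad \Lambda_ye_x=\frac{s_{yx}}{d_x}e_x .
\]

\begin{pro}[\cite{Zh,Hu,DLN}]\label{Pmod}
The function $\chi$ is holomorphic on $\HH$, and there is a unitary representation $\rho$ of $\SL$ on $H$ with $\chi(\gamma\tau)=\rho(\gamma)\chi(\tau)$.
Let $S$ and $T$ denote both the generators $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+1$ and their images under $\rho$.
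\begin{enumerate}
\item $Te_x=e(-c/24)\theta_xe_x$, the matrix $S$ is a scalar multiple of $(s_{xy})$, and $S^2e_x=e_{x^*}$.
\item $\sum_zN_{xy}^zs_{zw}=s_{xw}s_{yw}/d_w$. Equivalently, $N_y=S\Lambda_{y^*}S^{-1}$.
\end{enumerate}
\end{pro}

We set $U=TS$.
Then $U^3=S^2$, and $U$ permutes the cusps by $\infty\mapsto1\mapsto0\mapsto\infty$.

\subsection{Centralizers}

Two objects \emph{centralize} each other if their double braiding is the identity.
If irreducible objects $x$ and $y$ centralize each other, then $s_{xy}=d_xd_y$, and every irreducible summand of $x\ot y$ has twist $\theta_x\theta_y$.
For a fusion subcategory $\cD\subset\cC$, let $\cD'$ be the fusion subcategory of objects that centralize all of $\cD$.
Set $\dim\cD=\sum_{y\in\Irr\cD}d_y^2$.

\begin{pro}[\cite{Mu}; see also \cite{DGNO}]\label{Pcent}
Let $\cD$ be a fusion subcategory of $\cC$.
\begin{enumerate}
\item $\cD''=\cD$ and $\dim\cD\cdot\dim\cD'=\dim\cC$.
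\item $(\dim\cD)^{-1}\sum_{y\in\Irr\cD}d_y\Lambda_y$ is the orthogonal projection onto the span of $\{e_x\mid x\in\Irr\cD'\}$.
\item If $\cD\cap\cD'$ is trivial, then $\cE=\cD'$ is modular, $\cC\simeq\cD\boxtimes\cE$ as ribbon categories, and
$\big|\sum_{y\in\Irr\cE}d_y^2\theta_y\big|^2=\dim\cE$.
\end{enumerate}
\end{pro}

A \emph{fermion} is an object $\psi\in\Irr\cC$ with $\psi\ot\psi\cong\one$, $d_\psi=1$ and $\theta_\psi=-1$.
It generates a subcategory $\langle\psi\rangle$ with two irreducible objects.
The centralizer $\langle\psi\rangle'$ is the \emph{Neveu--Schwarz sector} of $\psi$, and the other irreducible objects form the \emph{Ramond sector}.

We call a modular category \emph{exceptional} if it is equivalent to $\Rep L_\g(1)$ for a Lie algebra $\g$ in the following table.
For each of them, all irreducible modules other than the vacuum have the same weight $h$.
\[
\begin{array}{c|ccccccc}
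\g&A_1&A_2&G_2&D_4&F_4&E_6&E_7\\ \hline
c&1&2&14/5&4&26/5&6&7\\
h&1/4&1/3&2/5&1/2&3/5&2/3&3/4\\
\text{fusion rules}&\Z_2&\Z_3&{\rm Fib}&\Z_2^2&{\rm Fib}&\Z_3&\Z_2
\end{array}
\]

\subsection{Vector-valued modular forms}

By a \emph{$q$-series} we mean a finite sum of functions $q^\alpha G(q)$, where $\alpha$ is real and $G$ is holomorphic on $|q|<1$ with values in a finite-dimensional Hilbert space.
The least exponent occurring in a $q$-series $F$ is denoted by $\ord F$, with $\ord0=\infty$.
Let $\eta$ be the Dedekind eta function.
We use the valence inequality in the following form.

\begin{lem}\label{Lval}
Let $F$ be a $q$-series such that $({\rm Im}\,\tau)^{k/2}\|F(\tau)\|$ is $\SL$-invariant.
If $\ord F\ge k/12$, then $F=\eta^{2k}v$ for a constant vector $v$.
In particular, $\ord F\le k/12$ if $F\neq0$.
\end{lem}
\begin{proof}
Set $G=F/\eta^{2k}$.
Then $\|G\|^2$ descends to a bounded subharmonic function on $\SL\backslash\HH\cong\C$, so it is constant.
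Its Laplacian on $\HH$ is $4\|G'\|^2$, and hence $G$ is constant.
\end{proof}

Taking $F=\chi$ and $k=0$, we see that $\tc\ge0$.

We index the three Weber functions by the cusps $\infty,0,1$:
\begin{gather*}
w_\infty=\sqrt2\,q^{1/24}\prod_{n\ge1}(1+q^n),\\
w_0=q^{-1/48}\prod_{n\ge1}(1-q^{n-1/2}),\qquad
w_1=q^{-1/48}\prod_{n\ge1}(1+q^{n-1/2}).
\end{gather*}
They have no zeros on $\HH$.
Let $\SL$ act on the set of indices so that $S$ exchanges $\infty$ and $0$, and $T$ exchanges $0$ and $1$.
Then
\begin{equation}\label{weber}
|w_{\gamma a}(\gamma\tau)|=|w_a(\tau)|\qquad(\gamma\in\SL).
\end{equation}
On the imaginary axis all three functions are positive.
Jacobi's identity $w_1^8=w_0^8+w_\infty^8$ shows that $w_1$ is the largest of them there.

Finally, let $\partial_0$ be the identity operator, and set
\[
\partial_1=q\frac d{dq},\qquad \partial_2=\Big(q\frac d{dq}-\frac{E_2}6\Big)\circ\partial_1 ,
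\]
where $E_2=1-24q-\cdots$ is the Eisenstein series.
These operators do not lower the order of a $q$-series, and $\partial_j(u\circ\gamma)=(\partial_ju)|_{2j}\gamma$ for $\gamma\in\SL$.
The coefficient of $q^\nu$ in $\partial_2q^\nu$ is $\nu(\nu-1/6)$.

\section{Generation by modules of small weight}

Let $V$ be a strongly rational VOA.
We define $\gen(V)$ to be the least $t\ge0$ such that the irreducible modules $x$ with $\wh_x\le t$ lie in no proper fusion subcategory of $\cC=\Rep V$.
Equivalently, every irreducible module is a summand of a fusion product of such modules.

\subsection{Main results}

\begin{thm}\label{T1}
Let $V$ be a strongly rational VOA.
\begin{enumerate}
\item We have
\[
\gen(V)\le\max\Big\{\frac{\tc+2}{12},\ \frac{\tc}8\Big\}.
\]
\item If $V$ is positive, then equality holds if and only if $V\cong L_\g(1)$, where $\g$ is $A_1$, $A_2$, $G_2$ or $\so_n$ with $n\ge8$.
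\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
Let $V$ be a strongly rational VOA.
Let $\cD$ be a proper fusion subcategory of $\cC$ that contains every irreducible module $x$ with $\wh_x\le(\tc+4)/16$.
Then one of the following holds.
\begin{enumerate}
\item $\cD'$ is exceptional, and $\cC\simeq\cD\boxtimes\cD'$.
\item $\cD$ is the Neveu--Schwarz sector of a fermion.
\end{enumerate}
In particular, $\dim\cC\le4\dim\cD$.
\end{thm}

\begin{rem}{\rm
The coefficient $1/16$ in Theorem \ref{T2} cannot be lowered.
Let $L$ be an even unimodular lattice of rank $n\ge24$.
The four irreducible $V_L^+$-modules have weights $0$, $1$, $n/16$ and $n/16+1/2$ (cf.\ \cite{AD}).
The first two form a subcategory $\cD=\cD'$ which satisfies neither (1) nor (2).

Case (1) occurs for $L_\g(1)$ with $\g=F_4,E_6,E_7$, and case (2) occurs for $L_{\so_n}(1)$ with $n\ge9$.
We do not decide whether the other four exceptional categories occur, or whether the additive constant $1/4$ is optimal.}
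\end{rem}

The two theorems are proved together in Sections 2.2--2.6.

\subsection{Key lemma}

Until the end of Section 2.5, we fix a proper fusion subcategory $\cD\subset\cC$ and set
\[
\mu=\min\{\wh_x\mid x\in\Irr\cC\setminus\Irr\cD\},\qquad \cE=\cD',\qquad \cZ=\cD\cap\cE .
\]
\emph{We assume that $\mu>0$.}
Thus $\cD$ contains every irreducible module with $\wh_x=0$, and we fix one such module $x_0$.
By Proposition \ref{Pcent} (1), $\cE$ is nontrivial.
By (\ref{char}),
\begin{equation}\label{orders}
\ord\chi_x\ge-\frac{\tc}{24}\ \ \text{for all }x,\qquad
\ord\chi_x\ge\mu-\frac{\tc}{24}\ \ \text{for }x\notin\cD .
\end{equation}

\begin{lem}\label{Lkey}
We have $d_y>0$ for all $y\in\Irr\cE$.
Moreover, one of the following holds.
\begin{enumerate}
\item[{\rm(B)}] $\cZ$ contains a nontrivial fusion subcategory $\cB$ all of whose twists are $1$.
\item[{\rm(F)}] $\cZ=\langle\psi\rangle$ for a fermion $\psi$.
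\item[{\rm(N)}] $\cZ$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\chi(it)=S\chi(i/t)$, we have
\[
v:=\lim_{t\to0^+}e^{-2\pi\tc/(24t)}\chi(it)=S\sum_{\wh_x=0}m_xe_x .
\]
The vector $v$ is nonzero and has nonnegative coordinates.
Let $y\in\Irr\cE$.
Every $x$ in the sum lies in $\cD$, so $\Lambda_{y^*}e_x=d_ye_x$.
Proposition \ref{Pmod} (2) gives $N_yv=d_yv$.
As $N_y$ has nonnegative entries and $d_y\ne0$, we get $d_y>0$.

Any two objects of $\cZ$ centralize each other.
For $y\in\Irr\cZ$, the summand $\one$ of $y\ot y^*$ therefore has twist $\theta_y^2$, so $\theta_y=\pm1$.
The irreducible objects of $\cZ$ with twist $1$ span a fusion subcategory $\cB$.
Suppose that $\cB$ is trivial and $\cZ$ is not.
Then the product of any two nontrivial irreducible objects of $\cZ$ is a multiple of $\one$.
Hence there is only one such object $\psi$, and $\psi\ot\psi\cong\one$.
It has $\theta_\psi=-1$, and $d_\psi=1$ by the first part.
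\end{proof}

\subsection{The case of a transparent boson}

\begin{pro}\label{PB}
In case {\rm(B)}, we have $\mu\le\tc/16$.
\end{pro}
\begin{proof}
We first decompose $H$.
Note that $\cB\subset\cD\subset\cB'\ne\cC$.
Let $P_\infty$ be the orthogonal projection onto the span of $\{e_x\mid x\in\Irr\cB'\}$.
It commutes with $T$ and $S^2$.
Set $P_0=SP_\infty S^{-1}$ and $P_1=TP_0T^{-1}$.
Since $U^3=S^2$, we have $UP_aU^{-1}=P_{Ua}$ for $a\in\{\infty,0,1\}$.
By Propositions \ref{Pmod} (2) and \ref{Pcent} (2),
\[
P_0=\frac1{\dim\cB}\sum_{y\in\Irr\cB}d_yN_y .
\]
For $y\in\Irr\cB$, both $N_y$ and its adjoint $N_{y^*}$ preserve the image of $P_\infty$, because $y\in\cB'$.
Hence $P_0$ commutes with $P_\infty$, and $Q=P_0P_\infty$ is an orthogonal projection.

Conjugation by $S$ exchanges $P_0$ and $P_\infty$, so $Q$ commutes with $S$.
For $y\in\Irr\cB$ and $x\in\Irr\cB'$, all summands of $y\ot x$ have twist $\theta_x$, so $Q$ also commutes with $T$.
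Conjugating by $U$, we find that $P_aP_b=Q$ whenever $a\ne b$.
Therefore
\[
Q,\qquad R_a=P_a-Q\quad(a=\infty,0,1),\qquad R=1-Q-R_\infty-R_0-R_1
\]
are five mutually orthogonal projections.
Conjugation by $U$ sends $R_a$ to $R_{Ua}$ and fixes $R$.
Conjugation by $S$ exchanges $R_\infty$ and $R_0$, and hence fixes the sum $R_1+R$.
Since $R_0+R_1+R=1-P_\infty$, (\ref{orders}) shows that $R_0\chi$, $R_1\chi$ and $R\chi$ have order at least $\mu-\tc/24$.

Now suppose that $\mu>\tc/16$, and choose $\kappa$ with $\tc<\kappa<48\mu-2\tc$.
Then $\kappa>0$.
Define continuous subharmonic functions on $\HH$ by
\begin{align*}
\Phi&=\sum_a|w_a|^{2\kappa}\|R_a\chi\|^2+|w_1|^{2\kappa}\|R\chi\|^2,\\
\Psi&=\sum_a|w_a|^{2\kappa}\|R_a\chi\|^2+\max_a|w_a|^{2\kappa}\|R\chi\|^2 .
\end{align*}
By (\ref{weber}), $\Phi$ is $S$-invariant and $\Psi$ is $U$-invariant.
We have $\Phi\le\Psi$, with equality on the imaginary axis.
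The choice of $\kappa$ means that
\[
\frac{\kappa}{24}-\frac{\tc}{24}>0,\qquad \mu-\frac{\tc}{24}-\frac{\kappa}{48}>0 .
\]
Hence $\Psi\to0$ uniformly as ${\rm Im}\,\tau\to\infty$.

Let $\Delta\subset\HH$ be the closed ideal triangle with vertices $\infty,0,1$.
Since $U$ rotates $\Delta$, the function $\Psi$ tends to $0$ at each vertex.
Thus $\Psi$ has a maximum $M$ on $\Delta$, and by the maximum principle it is attained on a side.
After applying a power of $U$, we may assume that it is attained at a point $\tau_0$ of the imaginary axis.
Then $\Phi(\tau_0)=M$ and $\Phi\le M$ on $\Delta$.
By $S$-invariance, $\Phi\le M$ also on $S\Delta$, the triangle with vertices $0,\infty,-1$.

The point $\tau_0$ is interior to $\Delta\cup S\Delta$, so $\Phi$ is constant on this region.
Letting $\tau\to i\infty$, we get $M=0$.
Thus $(1-P_\infty)\chi=0$, which is impossible because $\cB'\ne\cC$ and no character is zero.
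\end{proof}

\subsection{The case of a transparent fermion}

Assume that (F) holds, and set $A=\Lambda_\psi$ and $B=N_\psi$.
The operator $A$ multiplies $e_x$ by the double braiding of $\psi$ with $x$.
This scalar is $1$ on the Neveu--Schwarz sector and $-1$ on the Ramond sector.
The operator $B$ sends $e_x$ to $e_{\psi\ot x}$.
Thus $A$ and $B$ are commuting self-adjoint involutions.

Conjugation by $S$ exchanges $A$ and $B$.
The twist of $\psi\ot x$ is $-\theta_x$ in the Neveu--Schwarz sector and $\theta_x$ in the Ramond sector.
Hence $TAT^{-1}=A$ and $TBT^{-1}=-AB$.
Let $H_\infty$, $H_0$ and $H_1$ be the joint eigenspaces on which $(A,B)$ equals $(-1,1)$, $(1,-1)$ and $(1,1)$, respectively.
The above relations give $\rho(\gamma)H_a=H_{\gamma a}$.
So the orthogonal projections $\chi^{(a)}$ of $\chi$ to $H_a$ satisfy
\begin{equation}\label{spin}
\chi^{(\gamma a)}(\gamma\tau)=\rho(\gamma)\chi^{(a)}(\tau).
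\end{equation}
The coordinates of $\chi^{(\infty)}$ are $(\chi_x+\chi_{\psi\ot x})/2$ for $x$ in the Ramond sector, and those of $\chi^{(1)}$ are given by the same formula for $x$ in the Neveu--Schwarz sector.
Since $\cD\subset\langle\psi\rangle'\ne\cC$, we have
\begin{equation}\label{ramond}
\chi^{(\infty)}\ne0,\qquad\ord\chi^{(\infty)}\ge\mu-\tc/24 .
\end{equation}

\begin{pro}\label{PF}
In case {\rm(F)}, we have $\mu\le\tc/8$.
If equality holds and $V$ is positive, then $n=2c$ is an integer and $V$ is the even part of the superalgebra of $n$ free fermions.
\end{pro}
\begin{proof}
Suppose that $\mu\ge\tc/8$, and set $F=\sum_aw_a^{-2\tc}\chi^{(a)}$.
By (\ref{weber}) and (\ref{spin}), $\|F\|$ is $\SL$-invariant.
The summand with $a=\infty$ has order at least $\mu-\tc/8\ge0$, and the other two have order at least $0$.
By Lemma \ref{Lval}, $F$ is constant.
Its component in $H_\infty$ is nonzero, so $\mu=\tc/8$.

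Suppose in addition that $V$ is positive.
The coordinate of $F$ along $e_\one+e_\psi$ gives
\[
\chi_\one+\chi_\psi=w_1^{2c}=q^{-c/24}(1+2c\,q^{1/2}+\cdots).
\]
Here $c=8\mu>0$.
Thus $\psi$ has weight $1/2$, and its top level has dimension $n=2c$.
For a fermion $\psi$, the module $V\oplus\psi$ is a $\frac12\Z$-graded vertex operator superalgebra with even part $V$ \cite{CKL}.
Since $\psi$ is self-dual, the pairing of its top level into $V_0$ is nondegenerate.
So the top level generates the superalgebra of $n$ free fermions.
This subalgebra has character $w_1^{n}$, and therefore it is all of $V\oplus\psi$.
\end{proof}

\subsection{Wronskians along the centralizer}

In this subsection we assume (F) or (N).
Set $\Gamma=\SL$ in case (N), and $\Gamma=\langle S,T^2\rangle$ in case (F).
The latter group is the stabilizer of the index $1$, and its right cosets are represented by $1$, $T$ and $U$.

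The group $\Irr\cZ$ acts by fusion on $\Irr\cD$ and on $\Irr\cE$.
Both actions are free, since $\psi$ changes the sign of the twist.
Let $X$ and $Y$ be sets of representatives of the orbits on $\Irr\cD$ and $\Irr\cE$, respectively, with $x_0\in X$ and $\one\in Y$.

\begin{lem}\label{Lfac}
The products $z\ot x\ot y$, for $z\in\Irr\cZ$, $x\in X$ and $y\in Y$, are irreducible and run once through $\Irr\cZ'$.
Set
\[
\varphi_{x,y}=\sum_{z\in\Irr\cZ}\chi_{z\ot x\ot y},\qquad \varphi=(\varphi_{x,y})\colon\HH\to\C^X\ot\C^Y .
\]
For each $\gamma\in\Gamma$, we have $\varphi\circ\gamma=(A_\gamma\ot B_\gamma)\varphi$ for a unitary operator of the form $A_\gamma\ot B_\gamma$.
In case {\rm(N)} we may take $B_S=(s_{yy'})$ and $B_T={\rm diag}(\theta_y)$.
\end{lem}
\begin{proof}
Let $x,x'\in\Irr\cD$ and $y,y'\in\Irr\cE$.
A common summand of $x'^*\ot x$ and $y'\ot y^*$ lies in $\cZ$.
Hence $\dim{\rm Hom}(x\ot y,x'\ot y')$ is the number of $z\in\Irr\cZ$ such that $x\cong z\ot x'$ and $y'\cong z\ot y$.
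So the listed products are irreducible and distinct.
They span the fusion subcategory generated by $\cD$ and $\cE$.
Its centralizer is $\cD'\cap\cE'=\cZ$, so it equals $\cZ'$.

Since $\cD$ and $\cE$ centralize each other, we have $\theta_{x\ot y}=\theta_x\theta_y$.
Proposition \ref{Pmod} (2) gives first $s_{x,x'\ot y'}=s_{xx'}d_{y'}$ and $s_{y,x'\ot y'}=s_{yy'}d_{x'}$, and then
\[
s_{x\ot y,\,x'\ot y'}=s_{xx'}s_{yy'} .
\]
In case (N) we have $\varphi=\chi$, and the claim follows.
In case (F), $\varphi$ is $\sqrt2$ times the coordinate vector of $\chi^{(1)}$ in the orthonormal basis $(e_{x\ot y}+e_{\psi\ot x\ot y})/\sqrt2$ of $H_1$.
The same formulas show that $S$ and $T^2$ act on $H_1$ by tensor products.
\end{proof}

For $y\in Y\setminus\{\one\}$, the module $z\ot x\ot y$ is not in $\cD$.
Therefore
\begin{equation}\label{phiord}
\ord\varphi_{x,\one}\ge\ord\varphi_{x_0,\one}=-\frac{\tc}{24},\qquad
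\ord\varphi_{x,y}\ge\mu-\frac{\tc}{24}\quad(y\ne\one).
\end{equation}

Let $\Alt$ be the operator on $(\C^X\ot\C^Y)^{\ot r}$ that antisymmetrizes the $r$ factors $\C^Y$ and leaves the factors $\C^X$ in place.
For $r=2,3$ and a holomorphic function $u\colon\HH\to\C^X\ot\C^Y$, set
\[
W_r(u)=\Alt(\partial_0u\ot\cdots\ot\partial_{r-1}u).
\]
Up to a constant factor, its coordinates are the determinants $\det(\partial_{i-1}u_{x_i,y_j})_{1\le i,j\le r}$.
We have $W_r(u\circ\gamma)=W_r(u)|_{r(r-1)}\gamma$ for all $\gamma\in\SL$.
Moreover, $\Alt$ commutes with $(A_\gamma\ot B_\gamma)^{\ot r}$.
It follows that
\begin{equation}\label{Winv}
({\rm Im}\,\tau)^{r(r-1)/2}\,\|W_r(\varphi)\|\quad\text{is $\Gamma$-invariant.}
\end{equation}
In a nonzero determinant the $y_j$ are distinct, so at most one of them is $\one$.
By (\ref{phiord}),
\begin{equation}\label{Word}
\ord W_r(\varphi)\ge(r-1)\mu-\frac{r\tc}{24}.
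\end{equation}
If $Y$ contains some $y\ne\one$, then $\varphi_{x_0,\one}$ and $\varphi_{x_0,y}$ are nonzero and have different orders.
Their Wronskian is then nonzero, and so $W_2(\varphi)\ne0$.

\begin{pro}\label{PW}
\begin{enumerate}
\item In case {\rm(N)}, we have $\mu\le(\tc+2)/12$.
\item In case {\rm(F)}, if $\cE\ne\cZ$, then $\mu\le(\tc+2)/16$.
\end{enumerate}
\end{pro}
\begin{proof}
In both cases $Y\ne\{\one\}$, so $W_2(\varphi)\ne0$.
In case (N), Lemma \ref{Lval} with $k=2$ and (\ref{Word}) give $\mu-\tc/12\le1/6$.

In case (F), by (\ref{Winv}) we can apply Lemma \ref{Lval} with $k=6$ to the nonzero $q$-series
\[
W_2(\varphi)\ot W_2(\varphi\circ T)\ot W_2(\varphi\circ U).
\]
The first two factors have order at least $\mu-\tc/12$.
Since $\chi^{(1)}\circ U=U\chi^{(\infty)}$, (\ref{ramond}) shows that the third has order at least $2\mu-\tc/12$.
Hence $4\mu-\tc/4\le1/2$.
\end{proof}

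For $x\in X$, we write $\varphi_x=(\varphi_{x,y})_{y\in Y}\colon\HH\to\C^Y$.

\begin{lem}\label{Lplane}
In case {\rm(N)}, suppose that all the vectors $\varphi_x(\tau)$ lie in one two-dimensional subspace $\Pi\subset\C^Y$.
Then $\cE$ is exceptional.
\end{lem}
\begin{proof}
By (\ref{phiord}), the leading coefficient of $\varphi_{x_0}$ is a multiple of $e_\one$, and the other coordinates of $\varphi_{x_0}$ are nonzero.
So $\Pi$ contains $e_\one$ and is spanned by the vectors $\varphi_x(\tau)$.
By Lemma \ref{Lfac}, it is invariant under $B_S$ and $B_T$.
Since $B_Se_\one=\sum_yd_ye_y$, the plane $\Pi$ is spanned by $e_\one$ and $v=\sum_{y\ne\one}d_ye_y$.
Thus $B_Tv$ is a multiple of $v$, and all $y\ne\one$ have the same twist $\theta$.

Set $n=\dim\cE-1>0$.
Proposition \ref{Pcent} (3) gives $|1+n\theta|^2=1+n$, that is,
\[
n=1-2\,{\rm Re}\,\theta\le3 .
\]
By Lemma \ref{Lkey}, the $d_y$ are the Frobenius--Perron dimensions.

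If $\cE$ is pointed, it is determined by the abelian group $Y$ and the quadratic form $y\mapsto\theta_y$ \cite{DGNO}.
For $|Y|=2,3,4$ we get $\theta=\pm i$, $e(\pm1/3)$ and $-1$, respectively.
The group $\Z_4$ is excluded by $\theta_{y\ot y}=\theta_y^4$.
This leaves the categories of $A_1$, $E_7$, $A_2$, $E_6$ and $D_4$.

If $\cE$ is not pointed, then some $d_y^2\ge2$.
So either $|Y|=2$, or the dimensions are $1,1,\sqrt2$.
In the latter case $\cE$ is an Ising category.
Its nontrivial twists are $-1$ and a primitive $16$th root of unity \cite[Appendix B]{DGNO}, so they are not equal.
In the former case $\cE$ is the Fibonacci category with positive dimensions \cite{Os}, and its two braidings give the categories of $G_2$ and $F_4$.
\end{proof}

\begin{pro}\label{PE}
In case {\rm(N)}, if $\mu>(\tc+4)/16$, then $\cE$ is exceptional.
\end{pro}
\begin{proof}
By (\ref{Word}), $\ord W_3(\varphi)\ge2\mu-\tc/8>1/2$.
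Lemma \ref{Lval} with $k=6$ gives $W_3(\varphi)=0$.
Setting $\beta=\varphi_{x_0}$, we obtain
\begin{equation}\label{wedge}
\beta\wedge\partial_1\beta\wedge\partial_2\varphi_x=0\qquad(x\in X).
\end{equation}
We have seen that $\beta\wedge\beta'\ne0$.
For $x=x_0$, (\ref{wedge}) says that $\beta\wedge\beta'\wedge\beta''=0$.
Hence the plane $\Pi$ spanned by $\beta(\tau)$ and $\beta'(\tau)$ for generic $\tau$ does not depend on $\tau$.
It contains the leading coefficient of $\beta$, and so it contains $e_\one$.

Let $\ell$ be a linear form on $\C^Y$ vanishing on $\Pi$, and let $x\in X$.
By (\ref{wedge}), $\partial_2\ell(\varphi_x)=0$.
A nonzero $q$-series annihilated by $\partial_2$ has order $0$ or $1/6$.
But $\ell(e_\one)=0$, so (\ref{phiord}) and $\tc\ge0$ give
\[
\ord\ell(\varphi_x)\ge\mu-\tc/24>1/4 .
\]
Hence $\ell(\varphi_x)=0$.
Thus every $\varphi_x$ takes values in $\Pi$, and Lemma \ref{Lplane} applies.
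\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $\mu>(\tc+4)/16>0$.
Case (B) is excluded by Proposition \ref{PB}.
In case (F), Proposition \ref{PW} (2) gives $\cE=\langle\psi\rangle$, so $\cD=\langle\psi\rangle'$.
In case (N), we apply Propositions \ref{PE} and \ref{Pcent} (3).
In both cases $\dim\cC/\dim\cD=\dim\cE\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $\gen(V)>0$.
Let $\cD$ be generated by the irreducible modules with $\wh_x<\gen(V)$.
Then $\cD$ is proper and $\mu=\gen(V)$.
Part (1) follows from Lemma \ref{Lkey} and Propositions \ref{PB}, \ref{PF} and \ref{PW} (1).

We turn to (2).
The table in Section 1.2 shows that equality holds for $A_1$, $A_2$, $G_2$ and $D_4=\so_8$.
For $n>8$, the VOA $L_{\so_n}(1)$ has $c=n/2$.
Its vector module has weight $1/2$ and generates a proper subcategory, and its spinor modules have weight $n/16=c/8$.
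So equality holds here too.

Conversely, suppose that $V$ is positive and that equality holds.
Case (B) is impossible.
In case (F), we must have $\mu=c/8$ and $c\ge4$, so Proposition \ref{PF} gives $V\cong L_{\so_n}(1)$ with $n\ge8$.

It remains to treat case (N), in which $\mu=(c+2)/12$ and $c\le4$.
The $q$-series $\Alt(\varphi\ot\varphi)$ has invariant norm and order at least $\mu-c/12>0$, so it vanishes.
This means that $\chi_{x\ot y}=\alpha_x\chi_y$ for $x\in X$ and $y\in Y$, where $\alpha_x=\chi_x/\chi_\one$.
Hence the functions
\[
\alpha_x\alpha_{x'}(\chi_\one\,\partial_1\chi_y-\chi_y\,\partial_1\chi_\one)\qquad(x,x'\in X,\ y\in Y\setminus\{\one\})
\]
are, up to a constant factor, coordinates of $W_2(\varphi)$.
Since $\ord W_2(\varphi)\ge1/6$, Lemma \ref{Lval} shows that they are nonzero constant multiples of $\eta^4$.
So each $\alpha_x$ is constant, and positivity gives $X=\{\one\}$.
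Thus $\cC=\cE$.

The functions $\chi_y/\chi_\one$ with $y\neq\one$ have proportional derivatives and vanish at $i\infty$, so they are proportional.
By Lemma \ref{Lplane}, $\cC$ is exceptional, and its nontrivial twist is $e(\mu)$.
Since $1/6\le\mu\le1/2$, the table gives $c=1$, $2$, $14/5$ or $4$.
Let $\g$ be the corresponding Lie algebra.

The characters of $V$ span a two-dimensional $\SL$-invariant space with Wronskian $\eta^4$.
Such a space is the solution space of an equation $\partial_2u+\lambda E_4u=0$, where $E_4$ is the Eisenstein series and $\lambda$ is a constant \cite{MMS,Mas}.
The exponent $-c/24$ determines $\lambda$.
It also determines the solution in $q^{-c/24}(1+q\C[[q]])$, because the two exponents differ by $\mu\notin\Z$.
The same reasoning applies to $L_\g(1)$, so $V$ and $L_\g(1)$ have the same character.
In particular, $\dim V_1=3$, $8$, $14$ or $28$, respectively.

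By \cite{DM1}, the Lie algebra $V_1$ is reductive of rank at most $\tc=c$, and $V$ is a lattice VOA if the rank equals $c$.
For $c=1,2,4$, the dimension of $V_1$ forces the rank to be $c$.
The lattice then has $2$, $6$ or $24$ roots, so it is $A_1$, $A_2$ or $D_4$.
For $c=14/5$, we get $V_1\cong G_2$.
By \cite{DM2}, $V_1$ generates $L_{G_2}(k)$ for a positive integer $k$.
If $k\ge2$, its weight two space is larger than that of $L_{G_2}(1)$.
So $k=1$, and comparison of characters gives $V=L_{G_2}(1)$.
\end{proof}

\section{Gradings, lattices and codes}
We close with consequences for the objects that occur in \cite{Sh}.

\subsection{Gradings of the fusion rules}

A \emph{grading character} of $V$ is a map $\sigma\colon\Irr\cC\to\C^\times$ such that $\sigma(z)=\sigma(x)\sigma(y)$ whenever $N_{xy}^z\ne0$.
These are the maps from which automorphisms of extensions of $V$ are obtained in \cite{Mi,Mat,Sh}.

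\begin{cor}
Let $V$ be a strongly rational VOA and let $\sigma\ne1$ be a grading character.
\begin{enumerate}
\item There is an irreducible module $x$ with $\sigma(x)\ne1$ and $\wh_x\le\max\{(\tc+2)/12,\ \tc/8\}$.
\item If $\sigma$ has order at least $4$, then there is such a module with $\wh_x\le(\tc+4)/16$.
\end{enumerate}
\end{cor}
\begin{proof}
The modules with $\sigma(x)=1$ span a proper fusion subcategory $\cD$, so (1) follows from Theorem \ref{T1}.
If the conclusion of (2) fails, then Theorem \ref{T2} applies to $\cD$.
In its first case, $\sigma$ is determined by its restriction to an exceptional category, so its order is at most $3$.
In its second case, the product of two irreducible modules outside $\cD$ lies in $\cD$, so $\sigma^2=1$.
\end{proof}

For example, the grading of order $4$ that produces the $4A$ elements in \cite{Sh} is nontrivial on the twisted modules of weight $1/16$.

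\subsection{Even lattices and codes over $\Z_{2k}$}

\begin{cor}\label{Clat}
Let $L$ be a positive-definite even lattice of rank $n$, with dual lattice $L^\circ$.
\begin{enumerate}
\item The group $L^\circ/L$ is generated by the vectors of squared length at most $\max\{(n+2)/6,\ n/4\}$.
Strictly shorter vectors suffice, unless $L$ is $A_1$, $A_2$ or $D_n$ with $n\ge4$.
\item The vectors of squared length at most $(n+4)/8$ generate a subgroup of index at most $4$ in $L^\circ/L$.
\end{enumerate}
\end{cor}
\begin{proof}
The lattice VOA $V_L$ is positive and strongly rational, with $c=n$.
Its irreducible modules form the group $L^\circ/L$ under fusion, and the weight of a coset is half of its minimal squared length.
Apply Theorems \ref{T1} and \ref{T2}.
\end{proof}

\begin{cor}
Let $C$ be a linear code of length $n$ over $\Z_{2k}$ whose Euclidean weights are divisible by $4k$.
Then $C^\perp$ is generated by $C$ together with the codewords of $C^\perp$ of Euclidean weight at most $\max\{k(n+2)/3,\ kn/2\}$.
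\end{cor}
\begin{proof}
Let $L$ be the inverse image of $C$ in $\Z^n$, rescaled by $1/\sqrt{2k}$.
Then $L$ is even, and $L^\circ$ is obtained from $C^\perp$ in the same way.
A vector of squared length $N$ reduces to a codeword of Euclidean weight at most $2kN$.
Apply Corollary \ref{Clat} (1).
\end{proof}

\end{document}
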